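\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{reci}{The Recipe}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{konj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ort}{\mathrm{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vt}{\vartheta}
\newcommand{\dup}{d^{\mathrm{up}}}
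\newcommand{\ddown}{d^{\mathrm{down}}}

\title[The Adams conjecture via unitary induction]{Theta lifts and unitary induction:\\ a short proof of the Baki\'c--Hanzer theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baki\'c and Hanzer found the exact range of validity of the Adams conjecture for symplectic--even orthogonal dual pairs over a $p$-adic field. We give a short proof of their three theorems, which makes no use of the Langlands parameters of theta lifts. The conjecture fails below that range because a certain lift is not unitary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The theta correspondence transfers representations from one classical group to another, and Adams \cite{Adams} proposed that Arthur packets are the right setting in which to view this transfer as functorial. How far he was right is now known for $p$-adic symplectic and even orthogonal groups. Our aim is to give a simple explanation of the answer.

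Let $F$ be a nonarchimedean local field of characteristic zero and let $\epsilon=\pm1$. Take a $(-\epsilon)$-Hermitian space $W_n$ and an $\epsilon$-Hermitian space $V_m$ over $F$, of even dimensions $n$ and $m$. Their isometry groups $G_n$ and $H_m$ act together on a Weil representation. By Howe duality \cite{Wald,GT2}, this attaches to each irreducible representation $\pi$ of $G_n$ a representation $\theta_{-\alpha}(\pi)$ of $H_m$ which is irreducible or zero. Here $\alpha=m-n-\epsilon$. The Langlands parameter of the lift was computed by Atobe and Gan \cite{AG} for tempered $\pi$, and by Baki\'c and Hanzer \cite{BH1} in general. The answer is intricate. For Arthur parameters, by contrast, there is a simple prediction, in which $\chi_V$ and $\chi_W$ are the quadratic characters of the two spaces.

\begin{konj}[Adams]
If $\pi\in\Pi_\psi$, $\alpha>0$ and $\theta_{-\alpha}(\pi)\neq0$, then $\theta_{-\alpha}(\pi)$ belongs to the Arthur packet of
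\[
\psi_\alpha=(\chi_W\chi_V^{-1}\otimes\psi)\ \oplus\ \chi_W\otimes S_1\otimes S_\alpha .
\]
\end{konj}

M\oe glin \cite{MAdams} proved this for large $\alpha$ and found counterexamples for small $\alpha$. She asked whether the set of $\alpha$ with $\theta_{-\alpha}(\pi)\in\Pi_{\psi_\alpha}$ is stable under $\alpha\mapsto\alpha+2$, and what its least element is. Baki\'c and Hanzer \cite{BH2} settled both questions. Their Recipe, recalled in Section \ref{sec:conj}, produces a candidate $\pi_\alpha\in\Pi_{\psi_\alpha}\cup\{0\}$ for each odd $\alpha>0$. The candidate is $\theta_{-\alpha}(\pi)$ for large $\alpha$, and it is non-zero exactly when $\alpha$ is at least a certain odd number $d(\pi,\psi)$. This number can be computed by the algorithms of Xu \cite{Xu2} or Atobe \cite{At}. There are two towers to which $\pi$ can be lifted, called going-up and going-down, and we write $\dup$ and $\ddown$ for the two values of $d(\pi,\psi)$. The main results of \cite{BH2} are the following.

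\begin{thmA}\label{A}
For odd $\alpha\geq3$, the conditions $\pi_\alpha=\theta_{-\alpha}(\pi)$ and $\pi_{\alpha-2}\neq0$ imply $\pi_{\alpha-2}=\theta_{-(\alpha-2)}(\pi)$.
\end{thmA}

\begin{thmA}\label{B}
The number $\dup$ is the least $\alpha>0$ for which $\theta_{-\alpha}(\pi)\neq0$ on the going-up tower, so the conjecture holds for every non-zero lift to that tower. Furthermore $\ddown\leq\dup$, with equality exactly when $\dup=1$.
\end{thmA}

\begin{thmA}\label{C}
If $0<\alpha<d(\pi,\psi)$, then $\theta_{-\alpha}(\pi)\notin\Pi_{\psi_\alpha}$.
\end{thmA}

Thus $\theta_{-\alpha}(\pi)\in\Pi_{\psi_\alpha}$ if and only if $\alpha\geq d(\pi,\psi)$. In \cite{BH2}, Theorems \ref{B} and \ref{C} rest on the full description of the correspondence in \cite{BH1}. Theorem \ref{C} is by far the hardest. Its proof takes the parameter apart block by block, using long sequences of auxiliary lifts, and follows the standard modules through each of them.

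Here is our method. Let $\rho$ be irreducible with $\theta_{-\alpha}(\rho)\neq0$. Lifting twice with the same $\alpha$ gives a subquotient of the representation induced from $\rho$ and a unitary character of $\GL_\alpha(F)$. If $\rho$ is unitary, this subquotient is a \emph{subrepresentation}. We apply this to a representation $\rho$ obtained from $\pi$ by stretching the parameter. If $\theta_{-(\alpha-2)}(\rho)\neq0$ but the Recipe cannot pass from $\alpha$ to $\alpha-2$, we obtain an explicit embedding (Lemma \ref{lem:key}). Theorem \ref{B} follows from it and the conservation relation. If $\theta_{-(\alpha-2)}(\rho)$ were unitary as well, we could repeat the argument. Each repetition would add an exponent $0$ to a Jacquet module, and there is room for only one. This proves Theorem \ref{C}.

We use the following known results: Howe duality, the conservation relation, Kudla's filtration, two standard facts about the doubling method, the construction and unitarity of Arthur packets, and M\oe glin's theorem for large $\alpha$, on which the definition of $\pi_\alpha$ is based. No result of \cite{AG}, \cite{BH1} or \cite{BH2} about theta lifts enters the proofs, and neither does the content of Xu's change of order formulas or of his algorithm. Our hypotheses are those of \cite{BH2}, including their proviso on non-quasi-split groups (Remark \ref{rem:nqs}).

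Several ingredients have earlier sources. The stretching of parameters, and the outline of the proof of Theorem \ref{A}, come from \cite{BH2}. Lemma \ref{lem:descent} is a form of a lemma of Mui\'c \cite[Lemma 5.1]{Mu} which is also used there. Highest derivatives have been combined with Kudla's filtration in \cite{GT2} and \cite{CZ1}. Lemma \ref{lem:doubling} adapts an argument of Roberts \cite{Ro}, in the form given by Gan and Takeda \cite[Proposition 3.2]{GT1}. On the going-down tower, Proposition \ref{prop:commute} is deduced from \cite{BH1} in \cite[Appendix A]{BH2}; we prove it directly. Testing unitarity by the semisimplicity of an induced representation is a classical device, but Proposition \ref{prop:main} appears to be new.

Since \cite{BH2}, Hazeltine has studied the dependence of $d(\pi,\psi)$ on $\psi$ \cite{H1} and an analogue of the conjecture for ABV-packets \cite{H2}. The case of large $\alpha$ has been extended to metaplectic groups \cite{Ch} and applied to even orthogonal groups \cite{HLL,CZ2}. We know of no other proof of Theorems \ref{B} and \ref{C}.

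\subsection*{Outline}
Section \ref{sec:prelim} fixes notation and lists the facts we take from the literature. Section \ref{sec:conj} recalls the Recipe and states our main proposition, which Section \ref{sec:ex} illustrates. Section \ref{sec:tech} contains the lemmas. Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C} prove the three theorems.

\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Groups and Witt towers}
We let $W_n$ and $V_m$ run through fixed Witt towers. One of the series $(G_n)$, $(H_m)$ consists of symplectic groups and the other of full even orthogonal groups. The character $\chi_V$ is the discriminant character if $V_m$ is orthogonal and is trivial otherwise; likewise for $\chi_W$. The two series play symmetric roles, and the letters $\rho,\sigma,\tau,\kappa$ denote representations of members of either one. We put $\chi=\chi_V$ when working on $G_n$, and $\chi=\chi_W$ when working on $H_m$.

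\subsection{Representations}
All representations are smooth, and induction and Jacquet functors are normalized. We write $P_k$ for the stabilizer of an isotropic subspace of dimension $k$, and use $\times$ and $\rtimes$ for parabolic induction as usual. The notation $\kappa\leq\rho$ means that $\kappa$ is a subquotient of $\rho$.

A \emph{word} is a finite sequence $w=(x_1,\dots,x_k)$ of integers, its \emph{letters}. Put $\nu^x=\chi|\cdot|^x$ and $\nu^w=\nu^{x_1}\times\dots\times\nu^{x_k}$. Let $\one_k$ be the character $\chi\circ\det$ of $\GL_k(F)$, so that
\begin{equation}\label{eq:one}
\one_{2y+1}\hookrightarrow\nu^{-y}\times\nu^{1-y}\times\dots\times\nu^{y}.
\end{equation}

For $\rho$ of finite length, $\Jac_x\rho$ is the generalized $\nu^x$-eigenspace of $\GL_1(F)$ in $r_{P_1}(\rho)$, viewed as a representation of the smaller classical group. This is an exact functor. Set $\Jac_w=\Jac_{x_k}\circ\dots\circ\Jac_{x_1}$. By Frobenius reciprocity, an irreducible $\rho$ has $\Jac_w\rho\neq0$ if and only if $\rho\hookrightarrow\nu^w\rtimes\kappa$ for some irreducible $\kappa$, and any such $\kappa$ satisfies $\kappa\leq\Jac_w\rho$. In the Grothendieck group, $\Jac_x$ and $\Jac_{x'}$ commute if $|x-x'|\geq2$, and the geometric lemma gives
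\begin{equation}\label{eq:leibniz}
\Jac_x(\nu^z\rtimes\kappa)=(\delta_{x,z}+\delta_{x,-z})\,\kappa+\nu^z\rtimes\Jac_x\kappa .
\end{equation}
The Jacquet module for the opposite parabolic $\overline P_k$ is obtained from $r_{P_k}$ by twisting the action of $\GL_k(F)$ by $g\mapsto{}^tg^{-1}$. Finally, by the MVW involution \cite{MVW}, for irreducible $\rho$ and $\kappa$ we have $\nu^x\rtimes\kappa\twoheadrightarrow\rho$ if and only if $\rho\hookrightarrow\nu^{-x}\rtimes\kappa$.

\subsection{The theta correspondence}
Let $\omega_{m,n}$ be the Weil representation of $G_n\times H_m$, normalized as in \cite[\S3]{GI}. It is convenient to write
\[
\alpha=2y+1,\qquad \vt_y=\theta_{-\alpha}\qquad(y\in\mathbb Z).
\]
Thus $\vt_y$ goes from $G_n$ to $H_m$ when $m-n-\epsilon=2y+1$, and from $H_m$ to $G_n$ when $n-m+\epsilon=2y+1$. It is zero if the target space does not exist, and $\vt_y0=0$. If $\vt_y\rho\neq0$, then $\vt_{-y-1}\vt_y\rho=\rho$, and $\vt_z\rho\neq0$ for all $z\geq y$.

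We call two representations $\kappa$ of $G_n$ and $\sigma$ of $H_m$, of finite length, \emph{paired} if $\Hom(\omega_{m,n},\kappa\otimes\sigma)\neq0$. If $\kappa$ is irreducible, this gives a non-zero map from the big theta lift of $\kappa$ to $\sigma$. Howe duality then shows that the small lift of $\kappa$ is a non-zero subquotient of $\sigma$. The same holds with the roles of $\kappa$ and $\sigma$ exchanged.

We write $\vt'_y$ for the lift to the \emph{other tower}. On a symplectic group, this is the lift to the second orthogonal tower of the same discriminant. On an orthogonal group, it means $\vt'_y\rho=\vt_y(\rho\otimes\det)$. Twisting by $\det$ commutes with $\nu^x\rtimes(\cdot)$ and preserves Arthur packets, so what we prove for $\vt$ also holds for $\vt'$. The conservation relation \cite{SZ} says that, for irreducible $\rho$ and every $y$,
\begin{equation}\label{eq:cons}
\text{exactly one of $\vt_y\rho$ and $\vt'_{-y-1}\rho$ is non-zero.}
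\end{equation}
Equivalently, the least $y$ with non-zero lift is some $u\geq0$ on one tower, the \emph{going-up} tower, and is $-u$ on the other, the \emph{going-down} tower. If $u=0$ the names may be assigned either way.

\subsection{Arthur packets}\label{ss:arthur}
An Arthur parameter $\psi$ is a sum of representations $\phi\otimes S_a\otimes S_b$, where $\phi$ is an irreducible bounded representation of the Weil group and $S_a$ is the irreducible $a$-dimensional representation of $\mathrm{SL}_2(\mathbb C)$. By a \emph{block} we mean a summand with $\phi=\chi$ and $a\equiv b\pmod 2$, counted with multiplicity. We record it as $(A,B,\zeta)$, where
\[
A=\tfrac{a+b}{2}-1,\qquad B=\tfrac{|a-b|}{2},\qquad \zeta=\operatorname{sgn}(a-b).
\]
For $a=b$ either sign may be chosen. A block is \emph{positive} or \emph{negative} according to $\zeta$. A total order on the blocks is \emph{admissible} if $(A,B,\zeta)>(A',B',\zeta)$ whenever $A>A'$ and $B>B'$. We call it \emph{standard} if $B$ is non-decreasing along it. Standard orders are admissible.

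Fix an admissible order. M\oe glin \cite{M1,M2,M3} attaches a representation $\pi(\psi,e)$ to each \emph{datum} $e=(t,\eta)$, a pair of functions on the summands of good parity. The conditions on $e$ involve only the Witt tower and the numbers $\min(a,b)$. They are therefore unchanged when a block $(A,B,\zeta)$ is replaced by $(A+T,B+T,\zeta)$. We need three properties, for which see also \cite[\S8]{Xu1}, especially Propositions 8.3 and 8.5.

\begin{enumerate}[(M1)]
\item Each $\pi(\psi,e)$ is irreducible or zero. The non-zero ones form the packet $\Pi_\psi$, and they are unitary \cite{Ar}.
\item List the blocks $(A_i,B_i,\zeta_i)$ in increasing order. Choose any integers $T_i\geq0$ with $B_{i+1}+T_{i+1}>A_i+T_i$, and let $\psi_\gg$ have the blocks $(A_i+T_i,B_i+T_i,\zeta_i)$. Return from $\psi_\gg$ to $\psi$ by \emph{moves} $(A+1,B+1,\zeta)\to(A,B,\zeta)$, lowering the first block to its place, then the second, and so on. Give such a move the word $(\zeta(B+1),\zeta(B+2),\dots,\zeta(A+1))$. Then $\pi(\psi,e)=\Jac_w\pi(\psi_\gg,e)$, where $w$ is the concatenation of the words of the moves.
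\item If $\pi\in\Pi_\psi$ and $\Jac_x\pi\neq0$, then $x=\zeta B$ for some block of $\psi$.
\end{enumerate}

The summands of $\psi$ which are not blocks enter the construction through Jacquet functors and inductions on other cuspidal lines. These commute with every $\Jac_x$. We leave such summands in place throughout, and we do not assume that $\psi$ has good parity.

\begin{rem}\label{rem:nqs}
For non-quasi-split orthogonal groups, \cite{BH2} relies on M\oe glin's construction and on Proposition \ref{prop:moeglin} below, with the proviso that the endoscopic classification is incomplete for these groups. We do the same. Unitarity is not a further assumption in this case. Indeed, let $\pi\in\Pi_\psi$ be a representation of $\Ort(W)$ and let $y$ be large. Then $\vt_y\pi$ lies in an Arthur packet of a symplectic group, so it is unitary. The characters of the Siegel unipotent radical which occur in it are given by Gram matrices of vectors in $W$, so it has low rank. By Li's classification \cite{Li} (see also \cite[\S2.2]{CZ2}), it is the lift of a unitary representation $\pi'$ of $\Ort(W')$ for a non-degenerate subspace $W'\subseteq W$. By \cite{Ku}, the largest exponent in its supercuspidal support is $y$, while the exponent $y+\frac12(\dim W-\dim W')$ occurs there. So $W'=W$, and $\pi=\pi'$ by Howe duality.
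\end{rem}

\section{The Adams conjecture}\label{sec:conj}

Fix $\pi\in\Pi_\psi$ and a target tower. The blocks of $\psi_\alpha$ are those of $\psi$ together with the \emph{added block} $(y,y,-)$. As in the proofs of \cite{BH2}, the added block is taken to be negative even when $y=0$. The Recipe begins with the following theorem.

\begin{prop}[{\cite[Theorem 5.1]{MAdams}}]\label{prop:moeglin}
For all sufficiently large odd $\alpha$ we have $\theta_{-\alpha}(\pi)\in\Pi_{\psi_\alpha}$.
\end{prop}

M\oe glin also gives the datum of this lift explicitly, but we shall not need its value. Fix a standard order on the blocks of $\psi$. For $y\geq1$, let $>_y$ be the order which puts the added block after the blocks with $B<y$ and before those with $B\geq y$. It is standard both for $\psi_\alpha$ and for $\psi_{\alpha-2}$.

\begin{reci}[\cite{BH2}]
Put $\pi_\alpha=\theta_{-\alpha}(\pi)$ for large $\alpha$, and descend as follows. Let $\alpha=2y+1\geq3$. If $\pi_\alpha=0$, put $\pi_{\alpha-2}=0$. Otherwise write $\pi_\alpha=\pi(\psi_\alpha,e)$ with respect to $>_y$, and put $\pi_{\alpha-2}=\pi(\psi_{\alpha-2},e)$ with respect to the same order.
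\end{reci}

Between two successive steps, the added block changes places with the blocks having $B=y$. In \cite{BH2} the resulting change of $e$ is written out, using the formulas of \cite[\S6]{Xu2}. For us it only matters that $e$ represents $\pi_\alpha$. We set
\[
d(\pi,\psi)=\min\{\alpha>0\text{ odd}:\pi_\alpha\neq0\}.
\]

Theorems \ref{B} and \ref{C} will come from a statement which does not mention Arthur packets.

\begin{defn}
Let $y\geq1$. An irreducible representation $\rho$ is \emph{obstructed at $y$} if $\vt_{y-1}\rho\neq0$ and $\Jac_{-y}\vt_y\rho=0$.
\end{defn}

\begin{prop}\label{prop:main}
Let $\rho$ be unitary and obstructed at $y\geq1$. Then
\begin{enumerate}[(i)]
\item $\vt'_y\rho=0$;
\item $\vt_{y-1}\rho$ is not unitary.
\end{enumerate}
\end{prop}

We prove (i) in Section \ref{sec:B} and (ii) in Section \ref{sec:C}.

\section{Examples}\label{sec:ex}

The examples are not used in the proofs. In both we take $\chi_V=\chi_W=1$ and lift to the going-down tower.

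\begin{exmp}\label{ex:1}
Let $\sigma$ be the supercuspidal representation of $\Sp_8$ with Langlands parameter $S_1\oplus S_3\oplus S_5$ and signs $-,+,-$. The Langlands quotient $\pi$ of $\nu^3\rtimes\sigma$ lies in the packet of
\[
\psi=1\otimes S_1\otimes S_1\ \oplus\ 1\otimes S_3\otimes S_1\ \oplus\ 1\otimes S_1\otimes S_7 .
\]
It is computed in \cite[\S3]{BH2} that $\theta_{-3}(\pi)\neq0$ and $\Jac_{-2}\theta_{-5}(\pi)=0$. So $\pi$ is obstructed at $2$. By Proposition \ref{prop:main}, $\theta_{-3}(\pi)$ is not unitary, and hence lies in no Arthur packet at all.
\end{exmp}

\begin{exmp}
The representation $\sigma=\Jac_{-3}\pi$ lies in the packet of the parameter $\psi'$ obtained from $\psi$ by changing $S_7$ to $S_5$. Its lift $\theta_{-3}(\sigma)$ is unitary. Indeed, $\sigma$ is nowhere obstructed (Lemma \ref{lem:doubling}), so by Section \ref{sec:A} the conjecture holds for its tempered parameter and all $\alpha$. Nevertheless $\theta_{-3}(\sigma)\notin\Pi_{\psi'_3}$, since otherwise raising the last block would put $\theta_{-3}(\pi)$ in $\Pi_{\psi_3}$. This is why we must stretch the parameter before testing unitarity.
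\end{exmp}

\section{Technical results}\label{sec:tech}

\subsection{Computing Jacquet modules}
The first lemma is well known; see \cite[Lemma 3.1.3]{Ja} and \cite[Proposition 3.3]{AM}.

\begin{lem}\label{lem:soc}
Let $x\neq0$ and let $\rho$ be irreducible. Then $\nu^x\rtimes\rho$ has a unique irreducible subrepresentation $\Soc_x\rho$. We can write $\rho=\Soc_x^k\rho_0$ with $k\geq0$ and $\Jac_x\rho_0=0$. In any such expression, $\Jac_x^k\rho=k!\,\rho_0$ in the Grothendieck group and $\Jac_x^{k+1}\rho=0$. In particular $\Soc_x$ is injective.
\end{lem}

\begin{proof}
Let $\rho_0$ be irreducible with $\Jac_x\rho_0=0$, and put $I_k=(\nu^x)^{\times k}\rtimes\rho_0$. Then $\Jac_x^kI_k=k!\,\rho_0$ by \eqref{eq:leibniz}. As $(\nu^x)^{\times k}$ is irreducible, every irreducible subrepresentation of $I_k$ has $(\nu^x)^{\times k}\otimes\rho_0$ in its Jacquet module, and so accounts for all $k!$ copies. Hence there is only one. Taking $k$ maximal with $\Jac_x^k\rho\neq0$, we can embed $\rho$ in such an $I_k$. Then $\nu^x\rtimes\rho\subseteq I_{k+1}$, and all the assertions follow.
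\end{proof}

For a word $w=(x_1,\dots,x_k)$ with non-zero letters we put $\Soc_w=\Soc_{x_1}\circ\dots\circ\Soc_{x_k}$. This map is injective, and $\Soc_w\rho\hookrightarrow\nu^w\rtimes\rho$. We also put $\Soc_w0=0$.

\subsection{M\oe glin's construction}
In (M2), suppose that the order is standard. Rearrange the moves so that all positive blocks are lowered first, and then the negative ones in their given order. Call the parameters met while lowering the negative blocks, including the first and the last, the \emph{stages} of $\psi$. The next lemma is a variant of \cite[\S2.8]{M2}.

\begin{lem}\label{lem:stage}
Let the stage $\psi'$ precede the stage $\psi''$, and let $w$ be the word of the moves between them. For every datum $e$ and every irreducible $\rho$,
\[
\pi(\psi'',e)=\rho\quad\Longleftrightarrow\quad\pi(\psi',e)=\Soc_w\rho .
\]
\end{lem}

\begin{proof}
The order is admissible for every stage, so (M2) computes all the stages from the same $\psi_\gg$. Positive moves have letters $\geq1$ and negative moves have letters $\leq-1$, so their Jacquet functors commute. Therefore $\pi(\psi'',e)=\Jac_w\pi(\psi',e)$. Since $\rho\leq\Jac_w\Soc_w\rho$, the implication $\Leftarrow$ follows from (M1).

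For $\Rightarrow$ it is enough to treat a single move $(A+1,B+1,-)\to(A,B,-)$. Every negative block $(A',B',-)$ of $\psi''$ has $B'\leq B$ or $B'>A+1$. By (M3), $\Jac_x\rho=0$ for each letter $x$ of $w=(-B-1,\dots,-A-1)$. These letters are distinct and negative, so \eqref{eq:leibniz} gives $\Jac_w(\nu^w\rtimes\rho)=\rho$. Thus $\nu^w\rtimes\rho$ has only one irreducible subrepresentation. Both $\pi(\psi',e)$ and $\Soc_w\rho$ embed in it.
\end{proof}

\subsection{Kudla's filtration}
Let $m-n-\epsilon=2y+1$. We use two parts of \cite[Theorem 2.8]{Ku}; see also \cite[Lemma C.2]{GI}.
\begin{enumerate}[(K1)]
\item $r_{P_k}(\omega_{m,n})$ has the quotient $\chi_V|\det|^{y+(k+1)/2}\otimes\omega_{m,n-2k}$.
\item For $k=1$, the kernel is $\Ind_{P_1}^{H_m}\big(C_c^\infty(F^\times)\otimes\omega_{m-2,n-2}\big)$, or zero if $V_m$ is anisotropic. The two copies of $\GL_1(F)$ act on $C_c^\infty(F^\times)$ by $((g,h)f)(u)=\chi_V(g)\chi_W(h)f(g^{-1}uh)$.
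\end{enumerate}
These statements, and hence their consequences, also hold with the two series exchanged.

\begin{lem}\label{lem:double}
If $\rho$ is irreducible, $y\geq0$ and $\vt_y\rho\neq0$, then $0\neq\vt_y\vt_y\rho\leq\one_{2y+1}\rtimes\rho$.
\end{lem}

\begin{proof}
Let $k=2y+1$. By (K1), with $-y-1$ in place of $y$, the module $r_{P_k}(\omega_{m,n+2k})$ has the quotient $\one_k\otimes\omega_{m,n}$. So $\one_k\rtimes\rho$ is paired with the irreducible representation $\vt_y\rho$.
\end{proof}

\begin{lem}\label{lem:kudla}
Let $\kappa$ and $\sigma$ be representations of finite length of $G_{n-2}$ and $H_m$, where $m-n-\epsilon=2y+1$. Suppose that $\nu^x\rtimes\kappa$ is paired with $\sigma$. Then either $\kappa$ is paired with $\Jac_x\sigma$, or $x=y+1$ and $\kappa$ is paired with $\sigma$.
\end{lem}

\begin{proof}
We have a non-zero map $r_{P_1}(\omega_{m,n})\to\nu^x\otimes\kappa\otimes\sigma$. If it kills the kernel in (K2), then (K1) gives the second alternative. Otherwise, second adjointness gives a non-zero map
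\[
C_c^\infty(F^\times)\otimes\omega_{m-2,n-2}\longrightarrow\nu^x\otimes\kappa\otimes r_{\overline P_1}(\sigma).
\]
The largest quotient of $C_c^\infty(F^\times)$ on which the first $\GL_1(F)$ acts by $\chi_V|\cdot|^x$ is a line, and the second acts on it by $\chi_W|\cdot|^{-x}$. The corresponding eigenspace of $r_{\overline P_1}(\sigma)$ embeds in $\Jac_x\sigma$.
\end{proof}

\begin{cor}\label{cor:words}
Let $\rho$ be irreducible with $\vt_y\rho\neq0$, and let $w$ be a word.
\begin{enumerate}[(i)]
\item If $w$ avoids the letter $y+1$ and $\rho\hookrightarrow\nu^w\rtimes\kappa$ with $\kappa$ irreducible, then $0\neq\vt_y\kappa\leq\Jac_w\vt_y\rho$.
\item If $w$ avoids the letter $-y$ and $\Jac_w\vt_y\rho\neq0$, then $\Jac_w\rho\neq0$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), apply Lemma \ref{lem:kudla} once for each letter, to see that $\kappa$ is paired with $\Jac_w\vt_y\rho$. For (ii), apply (i) to $\vt_y\rho$, with $-y-1$ in place of $y$.
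\end{proof}

\begin{lem}\label{lem:soccommute}
If $x\notin\{0,-y,y+1\}$, then $\vt_y\Soc_x\rho=\Soc_x\vt_y\rho$ for every irreducible $\rho$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:soc}, it suffices to prove $\vt_y\rho=\Soc_x^k\vt_y\rho_0$ when $\rho=\Soc_x^k\rho_0$ and $\Jac_x\rho_0=0$. If $\vt_y\rho\neq0$, Corollary \ref{cor:words} gives $0\neq\vt_y\rho_0\leq\Jac_x^k\vt_y\rho$ and $\Jac_x^{k+1}\vt_y\rho=0$, and Lemma \ref{lem:soc} gives the claim. If $\vt_y\rho=0$, then $\vt'_{-y-1}\rho\neq0$ by \eqref{eq:cons}. Since $x\neq-y$, Corollary \ref{cor:words}(i) gives $\vt'_{-y-1}\rho_0\neq0$, so $\vt_y\rho_0=0$.
\end{proof}

\begin{lem}\label{lem:descent}
Let $y\geq1$, and let $\rho$ be irreducible with $\Jac_{-y}\rho=0$ and $\Jac_{-y}\vt_y\rho\neq0$. Then
\[
\vt_y\rho=\Soc_{-y}\vt_{y-1}\rho,\qquad \Jac_{-y}\vt_y\rho=\vt_{y-1}\rho,\qquad \Jac_{-y}\vt_{y-1}\rho=0 .
\]
\end{lem}

\begin{proof}
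Write $\vt_y\rho=\Soc_{-y}\kappa$. Then $\nu^{-y}\rtimes\kappa$ is paired with $\rho$. As $\Jac_{-y}\rho=0$, Lemma \ref{lem:kudla} shows that $\kappa$ is paired with $\rho$, that is, $\kappa=\vt_{y-1}\rho$. Corollary \ref{cor:words}(ii) for $\vt_{y-1}$ gives $\Jac_{-y}\kappa=0$. The middle equality now follows from Lemma \ref{lem:soc}.
\end{proof}

\subsection{Consecutive lifts}
Let $m-n-\epsilon=2y+1$ with $y\geq1$. The space $\mathbb V=V_m\oplus V_{m-2}^-$ is split; here the minus sign negates the form. Let $I(y)$ be the representation of its isometry group induced from the character $\chi_W|\det|^y$ of a Siegel parabolic. We need two facts.
\begin{enumerate}[(D1)]
\item The $G_n$-coinvariants of the Weil representation attached to $W_n$ and $\mathbb V$ form a quotient of $I(y)$ \cite[Proposition 8.2]{GI}.
\item The restriction of $I(y)$ to $H_m\times H_{m-2}$ has a finite filtration with graded pieces
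\[
R_t=\Ind_{P_{t+1}\times P_t}^{H_m\times H_{m-2}}\big(\chi_W|\det|^{y+t/2}\otimes\mu_t\otimes C_c^\infty(H_{m-2-2t})\big),\qquad t\geq0,
\]
where $\mu_t$ is a character of $\GL_t(F)$ \cite{KR}, \cite[Lemma 2.2]{GT1}.
\end{enumerate}

\begin{lem}\label{lem:doubling}
Let $y\geq1$, and let $\rho$ be irreducible with $\vt_{y-1}\rho\neq0$. If $\Jac_x\rho=0$ for all $x<-y$, then $\vt_y\rho=\Soc_{-y}\vt_{y-1}\rho$.
\end{lem}

\begin{proof}
Say $\rho$ is a representation of $G_n$, and put $\sigma=\vt_y\rho$ and $\tau=\vt_{y-1}\rho$. The Weil representation attached to $W_n$ and $\mathbb V$ is the tensor product of those for $V_m$ and $V_{m-2}^-$. So it maps onto $(\rho\otimes\sigma)\otimes(\rho^\vee\otimes\tau^\vee)$. Contracting $\rho$ with $\rho^\vee$ and using (D1), we get a non-zero map $I(y)\to\sigma\otimes\tau^\vee$. Hence there is a non-zero map $R_t\to\sigma\otimes\tau^\vee$ for some $t$.

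By second adjointness, $\GL_{t+1}(F)$ acts by $\chi_W|\det|^{-y-t/2}$ on some non-zero subquotient of $r_{P_{t+1}}(\sigma)$. Thus $\Jac_{-y-t}\sigma\neq0$. If $t\geq1$, Corollary \ref{cor:words}(ii) gives $\Jac_{-y-t}\rho\neq0$, contrary to assumption. So $t=0$. The largest $\tau^\vee$-isotypic quotient of $R_0$ is $(\nu^y\rtimes\tau)\otimes\tau^\vee$. Therefore $\nu^y\rtimes\tau\twoheadrightarrow\sigma$, that is, $\sigma\hookrightarrow\nu^{-y}\rtimes\tau$.
\end{proof}

\begin{prop}\label{prop:commute}
If $y\geq1$, $\rho$ is irreducible and $\vt_{y-1}\rho\neq0$, then $\vt_{y-1}\vt_y\rho=\vt_y\vt_{y-1}\rho$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:soccommute}, both $\vt_y$ and $\vt_{y-1}$ commute with $\Soc_x$ for $x<-y$. By induction on the rank, we may therefore assume that $\Jac_x\rho=0$ for all $x<-y$. The same then holds for $\tau=\vt_{y-1}\rho$, by Corollary \ref{cor:words}(ii), and $\vt_{y-1}\tau\neq0$ by Lemma \ref{lem:double}. So Lemma \ref{lem:doubling} applies to both $\rho$ and $\tau$. As $\vt_{y-1}$ also commutes with $\Soc_{-y}$,
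\[
\vt_{y-1}\vt_y\rho=\vt_{y-1}\Soc_{-y}\tau=\Soc_{-y}\vt_{y-1}\tau=\vt_y\tau.\qedhere
\]
\end{proof}

\subsection{Unitary induction}
The next lemma is the only place where unitarity is exploited.

\begin{lem}\label{lem:key}
Let $\rho$ be unitary and obstructed at $y\geq1$, and put $\tau=\vt_{y-1}\rho$. Then $\tau$ is obstructed at $y$, and
\begin{equation}\label{eq:key}
0\neq\vt_y\tau\hookrightarrow\nu^{1-y}\times\nu^{2-y}\times\dots\times\nu^{y}\rtimes\rho .
\end{equation}
\end{lem}

\begin{proof}
Let $I$ be the right-hand side of \eqref{eq:key}. Put $\sigma=\vt_y\rho$, so that $\sigma\neq0$ and $\Jac_{-y}\sigma=0$. The representation $\one_{2y+1}\rtimes\rho$ is unitary of finite length, hence semisimple. By Lemma \ref{lem:double} and \eqref{eq:one},
\[
0\neq\vt_y\sigma\hookrightarrow\one_{2y+1}\rtimes\rho\hookrightarrow\nu^{-y}\rtimes I .
\]
Frobenius reciprocity gives a non-zero map $\Jac_{-y}\vt_y\sigma\to I$. Lemma \ref{lem:descent}, applied to $\sigma$, shows that the source of this map is the irreducible representation $\vt_{y-1}\sigma$, and that $\Jac_{-y}\vt_{y-1}\sigma=0$. By Proposition \ref{prop:commute}, $\vt_{y-1}\sigma=\vt_y\tau$. This proves \eqref{eq:key} and $\Jac_{-y}\vt_y\tau=0$. Finally, $\vt_{y-1}\tau\neq0$ by Lemma \ref{lem:double}.
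\end{proof}

\section{Theorem A}\label{sec:A}

\subsection{Stretching the parameter}
Fix $\alpha=2y+1\geq3$ and use the order $>_y$. Choose integers $T_i$ as in (M2) for $\psi_\alpha$. They also serve for $\psi$, on omitting the added block, and for $\psi_{\alpha-2}$, on increasing the shift of the added block by one.

Let $\psi^\sharp$ be obtained from $\psi$ by raising each negative block with $B\geq y$ by its $T_i$, and let $w$ be the word of the moves which lower these blocks again. Every letter of $w$ is less than $-y$. The raised blocks have $B>y$, because they follow the added block. Writing $\psi^\sharp_\alpha$ for $(\psi^\sharp)_\alpha$, we have the following sequences of stages, with the words shown:
\begin{equation}\label{eq:stages}
\psi^\sharp\xrightarrow{\ w\ }\psi,\qquad
\psi^\sharp_\alpha\xrightarrow{\ w\ }\psi_\alpha,\qquad
\psi^\sharp_\alpha\xrightarrow{\ (-y)\ }\psi^\sharp_{\alpha-2}\xrightarrow{\ w\ }\psi_{\alpha-2}.
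\end{equation}

Put $\pi^\sharp=\Soc_w\pi$. By Lemma \ref{lem:stage}, $\pi^\sharp\in\Pi_{\psi^\sharp}$. Hence $\pi^\sharp$ is unitary by (M1), and $\Jac_{-y}\pi^\sharp=0$ by (M3). Lemma \ref{lem:soccommute} gives
\begin{equation}\label{eq:sharp}
\vt_y\pi^\sharp=\Soc_w\vt_y\pi,\qquad
\vt_{y-1}\pi^\sharp=\Soc_w\vt_{y-1}\pi,\qquad
\vt'_y\pi^\sharp=\Soc_w\vt'_y\pi .
\end{equation}

We make these choices once for each $y\geq1$, and call $y$ \emph{regular} if $\Jac_{-y}\vt_y\pi^\sharp\neq0$. From \eqref{eq:sharp} and the definitions,
\begin{equation}\label{eq:dichotomy}
\text{if $\vt_{y-1}\pi\neq0$, then either $y$ is regular or $\pi^\sharp$ is obstructed at $y$.}
\end{equation}

\subsection{One step of the Recipe}

\begin{lem}\label{lem:step}
Let $e$ be a datum.
\begin{enumerate}[(i)]
\item If $y$ is regular, then $\vt_y\pi$ and $\vt_{y-1}\pi$ are non-zero, and
\[
\pi(\psi_\alpha,e)=\vt_y\pi\quad\Longleftrightarrow\quad\pi(\psi_{\alpha-2},e)=\vt_{y-1}\pi .
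\]
\item If $\pi(\psi_\alpha,e)=\vt_y\pi\neq0$ and $\pi(\psi_{\alpha-2},e)\neq0$, then $y$ is regular.
\end{enumerate}
\end{lem}

\begin{proof}
For irreducible $\sigma$ and $\tau$, Lemma \ref{lem:stage} and \eqref{eq:stages} give
\begin{align*}
\pi(\psi_\alpha,e)=\sigma&\quad\Longleftrightarrow\quad\pi(\psi^\sharp_\alpha,e)=\Soc_w\sigma,\\
\pi(\psi_{\alpha-2},e)=\tau&\quad\Longleftrightarrow\quad\pi(\psi^\sharp_\alpha,e)=\Soc_{-y}\Soc_w\tau .
\end{align*}
If $y$ is regular, Lemma \ref{lem:descent} for $\pi^\sharp$ and \eqref{eq:sharp} give
\[
0\neq\Soc_w\vt_y\pi=\Soc_{-y}\Soc_w\vt_{y-1}\pi,
\]
and (i) follows. In the situation of (ii), the two equivalences show that $\vt_y\pi^\sharp=\Soc_{-y}\Soc_w\pi(\psi_{\alpha-2},e)$. So $\Jac_{-y}\vt_y\pi^\sharp\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $\pi_{\alpha-2}\neq0$, also $\pi_\alpha\neq0$. Take the datum $e$ used in the Recipe. By Lemma \ref{lem:step}(ii), $y$ is regular. By Lemma \ref{lem:step}(i), $\pi_{\alpha-2}=\vt_{y-1}\pi$.
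\end{proof}

Descending from large $\alpha$, with Theorem \ref{A} for the first assertion and Lemma \ref{lem:step}(i) for the second, we obtain:

\begin{cor}\label{cor:d}
We have $\theta_{-\alpha}(\pi)=\pi_\alpha\in\Pi_{\psi_\alpha}$ for all $\alpha\geq d(\pi,\psi)$. If $y_0\geq0$ and every $y>y_0$ is regular, then $d(\pi,\psi)\leq2y_0+1$.
\end{cor}

\section{Theorem B}\label{sec:B}

\begin{proof}[Proof of Proposition \ref{prop:main}(i)]
Put $\tau=\vt_{y-1}\rho$. The representation $\vt_y\tau$ in \eqref{eq:key} has the non-zero lift $\vt_{-y-1}\vt_y\tau=\tau$, and the word $(1-y,\dots,y)$ avoids the letter $-y$. Corollary \ref{cor:words}(i), with $-y-1$ in place of $y$, gives $\vt_{-y-1}\rho\neq0$. By \eqref{eq:cons}, $\vt'_y\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Apply Proposition \ref{prop:main}(i) to $\pi^\sharp$. By \eqref{eq:sharp} and \eqref{eq:dichotomy}, an integer $y\geq1$ is regular whenever $\vt_{y-1}\pi\neq0$ and $\vt'_y\pi\neq0$. Let $u\geq0$ and $-u$ be the least values of $y$ with non-zero lift on the two towers.

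On the going-up tower, the two conditions hold for all $y>u$. So $\dup\leq2u+1$ by Corollary \ref{cor:d}. The same corollary shows that the lift is non-zero at $\alpha=\dup$. Hence $\dup=2u+1$.

On the going-down tower, the two conditions hold for all $y\geq\max(u,1)$. So $\ddown\leq\max(2u-1,1)$. Thus $\ddown<\dup$ if $u\geq1$, and $\ddown=\dup=1$ if $u=0$.
\end{proof}

\section{Theorem C}\label{sec:C}

\begin{proof}[Proof of Proposition \ref{prop:main}(ii)]
For irreducible $\kappa$, let $N(\kappa)$ be the largest number of zeros in a word $v$ which avoids the letter $-y$ and satisfies $\Jac_v\kappa\neq0$. The empty word is allowed.

Put $\tau=\vt_{y-1}\rho$. The word $(1-y,\dots,y)$ avoids $-y$ and contains a zero, and by \eqref{eq:key} we have $\rho\leq\Jac_{(1-y,\dots,y)}\vt_y\tau$. So $N(\vt_y\tau)\geq N(\rho)+1$. By Corollary \ref{cor:words}(ii), $N(\tau)\geq N(\vt_y\tau)$. Therefore
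\begin{equation}\label{eq:gain}
N(\vt_{y-1}\rho)\geq N(\rho)+1
\end{equation}
for every unitary $\rho$ obstructed at $y$.

Suppose that $\tau$ is unitary. It is obstructed at $y$ by Lemma \ref{lem:key}, so \eqref{eq:gain} applies to it too, and
\[
N(\vt_{y-1}\tau)\geq N(\rho)+2 .
\]
On the other hand, Lemma \ref{lem:double} and \eqref{eq:one} give
\[
\vt_{y-1}\tau\leq\nu^{1-y}\times\dots\times\nu^{y-1}\rtimes\rho .
\]
Let $\Jac_v\vt_{y-1}\tau\neq0$. By \eqref{eq:leibniz}, $v$ arises from a word $v'$ with $\Jac_{v'}\rho\neq0$ by inserting at most one letter $\pm j$ for each $j\in\{1-y,\dots,y-1\}$. At most one inserted letter is zero, and $v'$ avoids $-y$ if $v$ does. Hence $N(\vt_{y-1}\tau)\leq N(\rho)+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\alpha=2y+1\geq3$, and suppose that $\vt_{y-1}\pi\in\Pi_{\psi_{\alpha-2}}$. By \eqref{eq:sharp}, \eqref{eq:stages} and Lemma \ref{lem:stage},
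\[
\vt_{y-1}\pi^\sharp=\Soc_w\vt_{y-1}\pi\in\Pi_{\psi^\sharp_{\alpha-2}} .
\]
So $\pi^\sharp$ and $\vt_{y-1}\pi^\sharp$ are both unitary. By Proposition \ref{prop:main}(ii), $\pi^\sharp$ is not obstructed at $y$. By \eqref{eq:dichotomy}, $y$ is regular, and Lemma \ref{lem:step}(i) then gives $\vt_y\pi\in\Pi_{\psi_\alpha}$.

Now let $y_0\geq0$ satisfy $\vt_{y_0}\pi\in\Pi_{\psi_{2y_0+1}}$. Applying the previous paragraph to $y=y_0+1,y_0+2,\dots$ in turn, we see that every $y>y_0$ is regular. By Corollary \ref{cor:d}, $2y_0+1\geq d(\pi,\psi)$.
\end{proof}

\end{document}
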